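# All-Pass Surrogate Test to Distinguish Chaotic from Pseudoperiodic Time Series at Any Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a surrogate test for pseudoperiodicity and prove its size and consistency. The null hypothesis is a periodic or quasiperiodic orbit with unknown frequencies and waveform and a bounded sum of Fourier amplitudes. The orbit is observed in stationary Gaussian noise of arbitrary spectrum and strength, together with a small perturbation of any kind. For a record of $N$ points, the probability of false rejection exceeds the nominal level by at most $2/N$. At every Gaussian noise level, the power tends to one against every bounded ergodic signal whose spectrum is not purely discrete, hence against every such signal of positive entropy. For skewed, weakly mixing signals in noise of standard deviation $\sigma$ and bounded spectral density, $N\gg\sigma^6$ points suffice, and no test can lower this exponent.

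## I. Introduction

A surrogate test [1] compares a statistic of an observed record with its values on $M$ artificial records that agree with a null hypothesis. If the record and the surrogates are exchangeable, the record ranks strictly first with probability at most $1/(M+1)$. Two things must therefore be established for a surrogate algorithm. The bound on false rejections must hold throughout the null hypothesis, and the statistic must separate the record from its surrogates under the alternatives of interest. This paper treats both questions for the problem of telling a noisy periodic orbit from chaos.

We first recall the existing algorithms. Theiler [2] shuffled whole cycles, which requires locating the cycles and excludes noise that is correlated between them. Small, Yu and Harrison [3] introduced the pseudoperiodic surrogate (PPS) algorithm, a random walk on the reconstructed attractor. It accommodates dynamical noise, but colored observational noise can cause false rejections.

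Luo, Nakamura and Small [4], whose work is our starting point, addressed colored noise with the surrogates $x_t\cos\psi+x_{t+\tau}\sin\psi$. They observed that this combination preserves periodicity and, for suitable $\tau$, the noise level, and they compared correlation dimensions. However, the combination multiplies the noise spectrum by $1+\sin2\psi\cos\tau\omega$, and it changes the waveform. The confidence level therefore rests on the assumption that the estimated dimension is insensitive to both changes (see also [5]). Power was examined by simulation: chaos in the Rössler system was detected at 5% noise and missed at 10%. Later surrogate algorithms are reviewed in [6,7]. Recent chaos detectors [8,9] are likewise assessed numerically.

Rigorous results are available for other null hypotheses. Fourier phase randomization is exact for *circularly* stationary Gaussian processes [10], but its level can be wrong for ordinary records [11] and for long coherence times [12]. Exact tests have been given for a class of linear stochastic processes [13] and for independent samples from parametric families [14]. Consistent tests of Gaussianity exist under weak dependence conditions, with asymptotic level [15]. None of these admits an unknown periodic waveform in noise of arbitrary spectrum.

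Our null hypothesis $H_0(A,\varepsilon)$ is that the real record of length $N$ has the form

$$
x_t=p_t+n_t+\xi_t,\qquad p_t=\sum_m\beta_me^{i\omega_mt},\qquad \sum_m|\beta_m|\le A,\qquad \operatorname{rms}(\xi)\le\varepsilon. \tag{1}
$$

Here $n$ is any centered stationary Gaussian process, and rms is the root mean square over the record. The frequencies are arbitrary. We say that $p$ has *amplitude* at most $A$. The term $\xi$ may contain non-Gaussian noise, quantization error or transients, and no independence among the three terms is assumed.

We prove a size bound at finite $N$, uniform over (1) (Theorem 1). We then prove consistency against all bounded ergodic chaotic signals, at every noise level and with no mixing assumption (Theorem 2). To our knowledge, no earlier test of pseudoperiodicity has either guarantee. Finally, we determine how the required record length grows with the noise level (Theorem 3).

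Several ingredients are borrowed. Random all-pass filtering is a form of phase randomization [1] and has been used for data privacy [16]. Our device for obtaining exchangeability is due to Besag and Clifford [17]. The clipping estimate (8) is related to the error bounds of line spectral denoising [18].

Section II describes the algorithm. Section III analyzes the test, gives examples and treats strong noise. Section IV concludes.

## II. An All-Pass Algorithm to Generate Pseudoperiodic Surrogates

Let $N=5\ell$ and index the record by $1-2\ell\le t\le3\ell$. Surrogates will be defined on $J=\{1-\ell,\dots,2\ell\}$, and statistics will be computed on $I=\{1,\dots,\ell\}$. We write $\langle r\rangle$ for the mean over $I$, and put $\|r\|^2=\langle r^2\rangle$ and $\|y\|_J^2=\ell^{-1}\sum_{t\in J}y_t^2$.

We begin by replacing the two-term combination of [4] with one that preserves the whole noise spectrum. For $g\in\mathbb R^K$ define

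$$
\varphi_g(\omega)=\frac2{\sqrt K}\sum_{m=1}^Kg_m\sin m\omega,\qquad e^{i\varphi_g(\omega)}=\sum_kh_ke^{ik\omega},\qquad (U_gx)_t=\sum_kh_kx_{t+k}. \tag{2}
$$

The $h_k$ are real because $\varphi_g$ is odd, and $U_gU_{g'}=U_{g+g'}$. The gain is one at every frequency. Hence $U_g$ preserves the law of every centered stationary Gaussian process, and it preserves the amplitude of $p$.

Draw $g^{(0)},\dots,g^{(M)}$ independently of one another and of the data, with independent $N(0,1/2)$ coordinates. Put $U_j=U_{g^{(j)}-g^{(0)}}$. Then $U_0$ is the identity, and for $j\ge1$ the parameter of $U_j$ is standard normal. Conditionally on all the parameters, $n'=U_{-g^{(0)}}n$ has the law of $n$, so $n'$ is independent of them. Since $U_jn=U_{g^{(j)}}n'$, the processes $U_0n,\dots,U_Mn$ are exchangeable.

A finite record requires a finite filter. Let $g$ be standard normal. On the lines $\operatorname{Im}\omega=\pm1/K$, the variable $\operatorname{Im}\varphi_g(\omega)$ is centered normal with variance at most $4\sinh^21$. Moving the Fourier integral for $h_k$ to the appropriate line gives

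$$
E|h_k|\le e^{2\sinh^21}e^{-|k|/K}\le16e^{-|k|/K}. \tag{3}
$$

Thus the tail $\theta=\sum_{|k|>\ell}|h_k|$ satisfies $E\theta\le32Ke^{-\ell/K}$. Let $V_j$ be $U_j$ with the terms $|k|>\ell$ deleted, and let $\theta_j$ be the corresponding tail. The gain of $V_j$ is at most $1+\theta_j$. The record ($j=0$) and its surrogates are

$$
y^{(j)}_t=(V_jx)_t,\qquad t\in J,\quad j=0,\dots,M. \tag{4}
$$

We always assume

$$
32MKe^{-\ell/K}\le N^{-6}. \tag{5}
$$

For example, $K=\lfloor\sqrt N\rfloor$ and $M=N$ satisfy (5) for large $N$.

The filters still change the waveform of $p$. We suppress this effect by clipping the spectrum, which needs no estimate of the period. Define the taper

$$
\lambda=\ell^{-1}\,\mathbf 1_{\{1,\dots,2\ell\}}*\mathbf 1_{\{1-\ell,\dots,0\}}.
$$

It takes values in $[0,1]$, equals one on $I$ and vanishes outside $J$. For $\eta>0$, let $\chi_\eta(z)=z\min(1,\eta/|z|)$ be the projection onto the disk of radius $\eta$. With $k$ running modulo $3\ell$, set

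$$
\tilde y_k=\frac1{3\ell}\sum_{t\in J}\lambda_ty_te^{-2\pi ikt/(3\ell)},\qquad (C_\eta y)_t=\sum_k\chi_\eta(\tilde y_k)e^{2\pi ikt/(3\ell)},\quad t\in I. \tag{6}
$$

If $\max_k|\tilde y_k|\le\eta$, then $C_\eta y=y$ on $I$. Since $\chi_\eta$ is 1-Lipschitz, Parseval's identity gives

$$
\|C_\eta y-C_\eta y'\|^2\le3\sum_k|\chi_\eta(\tilde y_k)-\chi_\eta(\tilde y'_k)|^2\le\|y-y'\|_J^2. \tag{7}
$$

Now take $y_t=e^{i\omega t}$ with any real $\omega$. Then $\ell\lambda y$ is the convolution of two modulated boxes of lengths $2\ell$ and $\ell$, so its transform is the product of theirs. By Cauchy–Schwarz and Parseval,

$$
\sum_k|\tilde y_k|\le\frac{(3\ell\cdot2\ell)^{1/2}(3\ell\cdot\ell)^{1/2}}{3\ell^2}=\sqrt2.
$$

Let $q$ have amplitude at most $1.05A$, and let $y$ be arbitrary. The coefficients of $\Delta=C_\eta(y+q)-C_\eta y$ in (6) have modulus at most $\min(|\tilde q_k|,2\eta)$, and $\sum_k|\tilde q_k|\le1.05\sqrt2A\le1.5A$. Therefore

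$$
\Delta\text{ has amplitude at most }1.5A,\qquad \|\Delta\|\le(3\cdot2\eta\cdot1.5A)^{1/2}=3\sqrt{\eta A}. \tag{8}
$$

These estimates yield the main property of the algorithm: the clipped records lie within a known distance of an exchangeable family. Put $r^{(j)}=C_\eta y^{(j)}$, and define the observable quantities $S=\operatorname{rms}(x)+A+\varepsilon$ and $\zeta=S/N^3$.

**Lemma 1.** *Under $H_0(A,\varepsilon)$, with probability at least $1-2/N$, we have for all $j$ and all $\eta>0$*

$$
r^{(j)}=C_\eta U_jn+\Delta+\Delta', \tag{9}
$$

*where $\Delta$ satisfies (8) and $\|\Delta'\|\le3\varepsilon+\zeta$.*

*Proof.* Let $\sigma^2=En_1^2$. Given the filters, each entry of $(V_j-U_j)n$ has standard deviation at most $\sigma\theta_j$. By (5), Markov's inequality and the bound on the normal density,

$$
P\Big(\max_j\theta_j>\tfrac1{20}\Big)\le\frac{20}{N^6},\qquad P\Big(|n_1|<\frac\sigma N\Big)\le\frac{0.8}N,
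$$

$$
P\Big(\max_j\|(V_j-U_j)n\|_J>\sigma N^{-9/2}\Big)\le\sqrt3\,N^{-3/2}.
$$

The three bounds sum to less than $2/N$, since $N\ge5$. Suppose that none of these events occurs. From $|n_1|\le\sqrt N\operatorname{rms}(n)\le\sqrt NS$ we get $\sigma\le N^{3/2}S$, so $\|(V_j-U_j)n\|_J\le\zeta$. Moreover, $V_jp$ has amplitude at most $1.05A$, and $\|V_j\xi\|_J\le1.05\sqrt5\,\varepsilon\le3\varepsilon$. Write

$$
y^{(j)}=U_jn+V_jp+\big[V_j\xi+(V_j-U_j)n\big].
$$

Apply (8) to the addition of $V_jp$, and (7) to the addition of the bracket. ∎

Some restriction on each part of (1) is unavoidable. Every record is itself a trigonometric sum of amplitude at most $\sqrt N\operatorname{rms}(x)$, so the orbit must be constrained.

It is also not enough to require, as the null hypothesis of [4] does, that the noise be identically distributed and uncorrelated at sufficiently large lags. Take any stationary process of finite variance, concatenate independent copies of its blocks of length $R$, and shift the origin uniformly at random. The result is such a noise, and its law on $N$ points is within $N/R$ of the original law in total variation. Letting $R\to\infty$ shows that a level-$\alpha$ test of that hypothesis has power at most $\alpha$ against the original process. Bickel and Bühlmann [19] found a related obstruction for linear noise with arbitrary innovations.

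As for computation, once the filter coefficients are tabulated, (4) and (6) cost $O(N\log N)$ operations per surrogate and clipping level. No embedding dimension, time delay, period or noise correlation time has to be chosen.

## III. Surrogate Test of Pseudoperiodicity against Chaos

### A. SIZE

Let $T$ be a statistic of series on $I$. We call $\delta(r)$ a *margin* for $T$ at level $\eta$ if

$$
|T(r)-T(r-\Delta-\Delta')|\le\delta(r)
$$

for all real $\Delta,\Delta'$ obeying the bounds of Lemma 1. Choose levels $\eta_b>0$ and weights $\alpha_b$ with $\sum_b\alpha_b\le\alpha$. Unless stated otherwise, we use $\eta_b=2^{-b}$ and $\alpha_b=\alpha/[b(b+1)]$ for $b\ge1$. At level $\eta_b$ compute

$$
P_b=\frac{1+\#\{j\ge1:\ T(r^{(j)})+\delta(r^{(j)})\ge T(r^{(0)})-\delta(r^{(0)})\}}{M+1}. \tag{10}
$$

The test rejects if $P_b\le\alpha_b$ for some $b$. Only the finitely many levels with $\alpha_b\ge1/(M+1)$ need to be examined.

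**Theorem 1.** *For every statistic with a margin, every $N,K,M$ satisfying (5) and every process in $H_0(A,\varepsilon)$, the probability of rejection is at most $\alpha+2/N$.*

*Proof.* For each $b$, the variables $T_j^*=T(C_{\eta_b}U_jn)$ are exchangeable. Hence $P_b^*=\#\{j\ge0:T_j^*\ge T_0^*\}/(M+1)$ satisfies $P(P_b^*\le\alpha_b)\le\alpha_b$. On the event of Lemma 1, every $j\ge1$ with $T_j^*\ge T_0^*$ is counted in (10), so $P_b\ge P_b^*$ for all $b$. Summing over $b$ proves the claim. ∎

Our main statistic is the distance from normality used in [20]. For a random variable $X$, let $W(X)$ be the infimum of $[E(X-Z)^2]^{1/2}$ over all couplings of $X$ with normal variables $Z$ of any mean and any variance, including zero. Let $T(r)$ be $W$ evaluated at the empirical law of $r$. With $r_{(t)}$ the order statistics and $\Phi$ the standard normal distribution function,

$$
T(r)^2=\langle r^2\rangle-\langle r\rangle^2-\Big(\sum_{t=1}^\ell r_{(t)}\int_{(t-1)/\ell}^{t/\ell}\Phi^{-1}\Big)^2. \tag{11}
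$$

The triangle inequality for the quadratic Wasserstein distance gives $|T(r)-T(r')|\le\|r-r'\|$. Thus

$$
\delta=3\sqrt{\eta A}+3\varepsilon+\zeta \tag{12}
$$

is a margin for (11).

### B. POWER

Call a centered, stationary, ergodic process of finite variance *diffuse* if its spectral measure has no atoms. Define

$$
\operatorname{pk}_L(w)=\sup_\omega\Big|\frac1L\sum_{t=1}^Lw_te^{-i\omega t}\Big|.
$$

We use the following known facts.

**(F1)** [21] A stationary process of finite variance splits as $s=s^d+s^c$, according to the atomic and continuous parts of its spectrum. The mean is included in $s^d$. If $s$ is ergodic, then $s^d$ is its conditional expectation on the Kronecker factor, which has zero entropy. In particular, $s^c$ is bounded when $s$ is. A centered stationary Gaussian process with continuous spectrum is weakly mixing. The product of a weakly mixing system with an ergodic system is ergodic, and the product of two weakly mixing systems is weakly mixing.

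**(F2)** (Uniform Wiener–Wintner theorem [22].) If $w$ is diffuse, then $\operatorname{pk}_L(w)\to0$ almost surely. The convergence also holds in mean square, because $\operatorname{pk}_L(w)^2$ is dominated by the ergodic averages of $w_t^2$.

**(F3)** (Chatterjee [23], Theorem 2.2.) Let $g$ be a standard normal vector and $f\in C^2$. Suppose $f(g)$ has finite fourth moment and variance $\varsigma^2>0$. Then the total variation distance from $f(g)$ to the normal law with the same mean and variance is at most

$$
2\sqrt5\,\varsigma^{-2}\,(E|\nabla f|^4)^{1/4}(E\|\nabla^2f\|_{\rm op}^4)^{1/4}.
$$

The key step is to identify what the filter does to a diffuse process. In the limit it forms a two-term combination as in [4], but the second term is an independent Gaussian process. Put $\rho=1/e$.

**Lemma 2.** *Let $u$ be diffuse, and let $g$ be standard normal and independent of $u$. As $K\to\infty$, the finite-dimensional laws of $U_gu$ converge to those of*

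$$
Y^\infty=\rho u+\sqrt{1-\rho^2}\,G, \tag{13}
$$

*where $G$ is centered Gaussian, independent of $u$, and has the covariance of $u$.*

*Proof.* Let $w$ be a finite linear combination of shifts of $u$. Then $w$ is diffuse. Put $v=Ew_0^2$ and $F=(U_gw)_0$. Since $U_g$ commutes with shifts, the Cramér–Wold device reduces the lemma to the following claim: the bounded Lipschitz distance between the law of $F$ given $w$ and $N(\rho w_0,(1-\rho^2)v)$ tends to zero in probability. We write $E_g$ for expectation over $g$ alone.

*Step 1: reflected products.* We first show that

$$
\sup_B\ E\Big|\frac1K\sum_{m\in B}w_mw_{-m}\Big|\to0, \tag{14}
$$

where $B$ ranges over intervals of $K$ integers. By stationarity, the expectation is unchanged if $w_mw_{-m}$ is replaced by $w_{t+m}w_{t-m}$. Put $z=w\mathbf 1_B$ and $z'=w\mathbf 1_{-B}$. For $0\le t<L$, the sum $\sum_{m\in B}w_{t+m}w_{t-m}$ differs from $(z*z')_{2t}$ by at most $2L$ terms. With $\hat z(\omega)=\sum_tz_te^{-i\omega t}$, Parseval's identity gives

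$$
\sum_t(z*z')_t^2\le\sup|\hat z|^2\sum_tz_t'^2.
$$

Averaging over $0\le t<L$ and applying Cauchy–Schwarz bounds the expectation in (14) by

$$
2Lv/K+(vK/L)^{1/2}\,[E\operatorname{pk}_K(w)^2]^{1/2}.
$$

Take $L=\lceil\gamma K\rceil$, let $K\to\infty$ using (F2), and then let $\gamma\to0$.

*Step 2: conditional mean and variance.* Let $D(\omega)=K^{-1}\sum_{m=1}^K\cos m\omega$. This is the transform of the uniform law $\pi_K$ on $\{\pm1,\dots,\pm K\}$. The covariance of $\varphi_g(\omega)$ and $\varphi_g(\omega')$ is $2D(\omega-\omega')-2D(\omega+\omega')$. Hence

$$
Ee^{i\varphi_g(\omega)}=a(\omega):=e^{D(2\omega)-1},
$$

$$
Ee^{i\varphi_g(\omega)-i\varphi_g(\omega')}=a(\omega)a(\omega')\,e^{2D(\omega-\omega')}e^{-2D(\omega+\omega')}.
$$

Let $a_k,c_k,d_k$ be the Fourier coefficients of $a$, $e^{2D}$ and $e^{-2D}$. Expanding the exponentials shows that each sequence has absolute sum at most $e^2$ and first absolute moment $O(K)$. For a fixed sequence $z$, put $\bar z_t=\sum_ka_kz_{t+k}$. Comparing Fourier coefficients gives

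$$
E_g(U_gz)_0=\bar z_0,\qquad E_g(U_gz)_0^2=\sum_{j,m}c_jd_m\,\bar z_{j+m}\bar z_{j-m}. \tag{15}
$$

The function $a(\omega)$ converges boundedly to $\rho$ except at $0$ and $\pi$, where the spectral measure of $w$ has no mass. Thus $\bar w_t\to\rho w_t$ in $L^2$. We may therefore take $z=w$ in (15) and replace $\bar w$ by $\rho w$, with an error that vanishes in $L^1$.

Write $c=\mathbf 1_{\{0\}}+c'$ and $d=\mathbf 1_{\{0\}}+d'$. The exponential series gives $c'=\pi_K*c''$ and $d'=\pi_K*d''$, where $c''\ge0$, $\sum c''_k=e^2-1$ and $\sum|d''_k|\le e^2-1$. Now

$$
\sum_{j,m}c_jd_mw_{j+m}w_{j-m}=w_0^2+\sum_jc'_jw_j^2+\sum_jc_j\sum_md'_mw_{j+m}w_{j-m}.
$$

The second term tends to $(e^2-1)v$ in $L^1$ by the mean ergodic theorem. The third tends to zero in $L^1$ by (14) and stationarity. Consequently

$$
E_gF\to\rho w_0,\qquad \operatorname{Var}_gF\to(1-\rho^2)v\qquad\text{in }L^1. \tag{16}
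$$

*Step 3: conditional normality.* Fix an integer $Q$, and let $z=w\mathbf 1_{[-QK,QK]}$, $Z=U_gz$ and $F_Q=Z_0$. Apply (15) to $w-z$ and use the first-moment bounds. This gives

$$
E(F-F_Q)^2\le v\sum_{j,m,k,k'}|c_jd_ma_ka_{k'}|\,\mathbf 1\{|j+m+k|>QK\}\le Cv/Q, \tag{17}
$$

with an absolute constant $C$. Differentiating (2) gives

$$
\frac{\partial F_Q}{\partial g_m}=\frac{Z_m-Z_{-m}}{\sqrt K},\qquad
\frac{\partial^2F_Q}{\partial g_m\partial g_k}=\frac{Z_{m+k}-Z_{m-k}-Z_{k-m}+Z_{-m-k}}K.
$$

Up to reordering rows and columns, each of the four matrices in the Hessian is a submatrix of the operator of convolution with $Z$. That operator has norm $\sup|\hat Z|=\sup|\hat z|$. Also $\sum Z_t^2=\sum z_t^2$. Thus, for every $g$,

$$
|\nabla F_Q|^2\le\frac2K\sum_tz_t^2,\qquad \|\nabla^2F_Q\|_{\rm op}\le\frac4K\sup|\hat z|.
$$

For fixed $Q$, the first bound has bounded expectation and the second tends to zero in probability by (F2). So the product $\Gamma$ of the bounds on $|\nabla F_Q|$ and $\|\nabla^2F_Q\|_{\rm op}$ tends to zero in probability.

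Let $\varsigma^2=\operatorname{Var}_gF_Q$. The bounded Lipschitz distance from the conditional law of $F_Q$ to its matching normal law is at most $C\Gamma/\varsigma^2$ by (F3), and it is trivially at most $2\varsigma$. It is therefore $O(\Gamma^{1/3})$. By (17), replacing $F_Q$ by $F$ moves both laws by an expected distance $O(Q^{-1/2})$. Letting $K\to\infty$ and then $Q\to\infty$, and using (16), proves the claim. ∎

We next pass from laws to single records.

**Lemma 3.** *In the setting of Lemma 2, let $Y=U_gu$ and let $K,\ell\to\infty$. Let $f$ be continuous with at most quadratic growth, or at most cubic growth if $u$ is bounded. Put $\bar f=Ef(Y_0^\infty)$. The following limits hold in $L^1$:*

*(a) $\langle f(Y)\rangle\to\bar f$;*

*(b) $\operatorname{pk}_\ell(f(Y)-\bar f)\to0$, provided that $f(Y^\infty)-\bar f$ is diffuse;*

*(c) $\max_k|\tilde Y_k|\to0$.*

*They also hold with both $Y$ and $Y^\infty$ replaced by $u$.*

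*Proof.* We first check that the variables $f(Y_0)$ are uniformly integrable. For quadratic growth, this follows from Lemma 2 and the identity $EY_0^2=E(Y_0^\infty)^2$. For bounded $u$, let $X=U_{\sqrt\tau g}u$ and $(B_mX)_t=X_{t+m}-X_{t-m}$. The heat equation, Hölder's inequality and stationarity give

$$
\frac d{d\tau}EX_0^4=\frac1{2K}\sum_{m=1}^KE\big[12X_0^2(B_mX)_0^2+4X_0^3(B_m^2X)_0\big]\le32EX_0^4.
$$

Hence $EY_0^4\le e^{32}Eu_0^4$, which covers cubic growth.

Cutting $I$ into blocks of length $L$ gives

$$
E|\langle f(Y)\rangle-\bar f|\le E\Big|\frac1L\sum_{t=1}^Lf(Y_t)-\bar f\Big|+O(L/\ell).
$$

For fixed $L$, the right side converges to the corresponding expectation for $Y^\infty$. This tends to zero as $L\to\infty$, because $Y^\infty$ is ergodic by (F1). This proves (a). The same block argument with $\operatorname{pk}_L$ and (F2) proves (b).

The taper is an average of boxes of length $2\ell$, so $E\max_k|\tilde Y_k|\le E\operatorname{pk}_{2\ell}(Y)$. Since $Y^\infty$ is diffuse, (b) implies (c). The statements for $u$ follow directly from the ergodic theorem and (F2). ∎

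**Theorem 2.** *Let $x=s+n+\xi$, where $s$ is bounded, stationary and ergodic, $n$ is any centered stationary Gaussian process independent of $s$, and $\operatorname{rms}(\xi)\le\varepsilon$. Suppose that the spectrum of $s$ is not purely discrete, which is the case whenever $s$ has positive Kolmogorov–Sinai entropy. Then $W_*=W(s_0^c+n_0^c)$ is positive.*

*Fix any $A$, any $\alpha>0$ and any $0\le\varepsilon\le W_*/20$. As $N,K,M\to\infty$ subject to (5), the test (10)–(12) rejects with probability tending to one.*

*Proof.* By (F1), positive entropy implies $s^c\ne0$, and $u=s^c+n^c$ is diffuse. The variable $s_0^c$ is bounded and nonconstant, so it is not normal. By Cramér's decomposition theorem, its sum with the independent variable $n_0^c$ is not normal either. The normal laws form a closed set, so $W_*>0$.

Couple $u_0$ with a normal variable $Z$, independently of $G$. Then $\rho Z+\sqrt{1-\rho^2}\,G_0$ is normal and differs from $Y_0^\infty$ by $\rho(Z-u_0)$. Hence $W(Y_0^\infty)\le\rho W_*$. By Lemma 3(a), the empirical laws converge weakly together with their second moments, and therefore in Wasserstein distance, in probability. Thus

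$$
T(u)=W_*+o_P(1),\qquad T(U_1u)\le\rho W_*+o_P(1). \tag{18}
$$

Fix $\gamma>0$. Write $s^d+n^d=q+q'$, where $q$ collects finitely many spectral lines and has a finite random amplitude $A_q$. Take enough lines that $P(\operatorname{rms}(q')>\gamma)\le\gamma$ for every $N$, which is possible by Markov's inequality. Then fix $b$ so large that

$$
3\sqrt{\eta_bA}\le\gamma,\qquad P\big(3\sqrt{\eta_bA_q}>\gamma\big)\le\gamma.
$$

The event $\Omega=\{\operatorname{rms}(q')\le\gamma,\ 3\sqrt{\eta_bA_q}\le\gamma\}$ has probability at least $1-2\gamma$ and does not involve the filters.

For $j=0,1$ we have

$$
y^{(j)}=U_ju+V_jq+\big[V_j(q'+\xi)+(V_j-U_j)u\big].
$$

By (5), $\theta_j$ and $\|(V_j-U_j)u\|_J$ tend to zero in probability. By Lemma 3(c), $C_{\eta_b}U_ju=U_ju$ on $I$ with probability tending to one. On $\Omega$, the bounds (7) and (8) therefore give

$$
\|r^{(j)}-U_ju\|\le4\gamma+3\varepsilon+o_P(1).
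$$

The margin is at most $\gamma+3\varepsilon+o_P(1)$. Combining these bounds with (18), we find on $\Omega$ that

$$
T(r^{(0)})-T(r^{(1)})-2\delta\ge(1-\rho)W_*-12\varepsilon-10\gamma-o_P(1).
$$

Since $1-\rho>12/20$, the constant on the right is positive for small $\gamma$. So the probability that $\Omega$ occurs and the first surrogate is counted in (10) tends to zero. By symmetry among the surrogates, $E[P_b\mathbf 1_\Omega]\le1/(M+1)+o(1)\to0$. As $\alpha_b$ is fixed, the lower limit of the power is at least $1-2\gamma$. Let $\gamma\to0$. ∎

The spectral condition cannot be weakened. Suppose an ergodic $s$ has purely discrete spectrum. Its line coefficients have constant moduli, and the ergodic theorem controls the remainder after finitely many lines. Thus, for each $\varepsilon>0$, there is an $A$ such that $s+n$ satisfies (1) with probability tending to one.

Prior knowledge of $A$ can be dropped if (F2) holds with some rate.

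**Corollary.** *Use the single level $\eta=(\ln N)^{-2}$ with weight $\alpha$, and take $A=\ln N$, $K=\lceil\ln N\rceil$ and $M=\lceil1/\alpha\rceil$. The test has asymptotic level $\alpha$ for every orbit of finite amplitude. Its power tends to one against every alternative of Theorem 2 for which $E\operatorname{pk}_L(s^c+n^c)=O(L^{-c})$ for some $c>0$.*

*Proof.* Theorem 1 applies for large $N$. By (3),

$$
E\max_k|\widetilde{(U_1u)}_k|\le16(2K+1)\,E\operatorname{pk}_{2\ell}(u)=o(\eta),
$$

and the same bound holds for $u$. Also $\eta A\to0$ and $\eta A_q\to0$. The proof of Theorem 2 now shows that, with probability tending to one, none of the $M$ surrogates is counted. ∎

### C. EXAMPLES

Consider first a limit cycle $p_t=\mathcal P(ft+t_0)$, where $\mathcal P$ is continuously differentiable with period one. Cauchy–Schwarz applied to its Fourier series bounds the amplitude by

$$
\Big|\int_0^1\mathcal P\Big|+\Big(\frac1{12}\int_0^1\mathcal P'^2\Big)^{1/2},
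$$

whatever the frequency $f$. Theorem 1 therefore covers the periodic Rössler orbit with Gaussian AR(1) noise studied in [4], at every noise level. It also covers smooth quasiperiodic orbits, and Gaussian noise with long memory or with spectral lines of its own.

Next, let $z_{t+1}=2z_t^2-1$, started from the arcsine law. This chaotic sequence is identically distributed and uncorrelated. A periodic orbit with independent uniform phase plus $z$ thus satisfies the null hypothesis of [4]. The sum is bounded and ergodic with continuous part $z$, so Theorem 2 shows that our test detects it.

Finally, the Lorenz attractor is mixing [24]. Theorem 2 therefore applies to every bounded observable that is not almost surely constant, at every sampling interval. For the chaotic Rössler system, it applies provided that the sampled signal is ergodic and has a continuous spectral component, which we do not prove. Spectral lines caused by a band structure do not affect the conclusion.

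### D. AN APPLICATION: STRONG NOISE

We now ask how long the record must be when the noise is much stronger than the signal. Take $\varepsilon=0$, write $r^\circ=r-\langle r\rangle$ and $\operatorname{pk}=\operatorname{pk}_\ell$, and use the statistic $T_3(r)=|\langle(r^\circ)^3\rangle|$.

If $\Delta$ satisfies (8), then $\Delta^\circ$ has amplitude at most $3A$, and its square has amplitude at most $9A^2$. Hence

$$
|\langle(r^\circ)^2\Delta^\circ\rangle|\le1.5A\operatorname{pk}\big([(r^\circ)^2]^\circ\big),
$$

$$
|\langle r^\circ(\Delta^\circ)^2\rangle|\le9A^2\operatorname{pk}(r^\circ),\qquad |\langle(\Delta^\circ)^3\rangle|\le27A^2\eta.
$$

For $\Delta'$ we use the mean value theorem and the bound $\max|\Delta'^\circ|\le\sqrt\ell\,\zeta$. Expanding the cube then shows that

$$
\delta_3(r)=4.5A\operatorname{pk}\big([(r^\circ)^2]^\circ\big)+27A^2[\operatorname{pk}(r^\circ)+\eta]+3\zeta\big(\max|r^\circ|+3A+\sqrt\ell\,\zeta\big)^2
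$$

is a margin for $T_3$. Theorem 1 thus applies to this test as well.

**Theorem 3.** *Let $x=s+\sigma n$. Suppose that $s$ is bounded, centered, stationary and weakly mixing, with $\kappa=Es_0^3\ne0$. Suppose that $n$ is an independent centered stationary Gaussian process with unit variance and bounded spectral density. Let $\sigma=\sigma_N\ge1$.*

*(a) If $N/\sigma^6\to\infty$ and $K,M\to\infty$ subject to (5), then for any fixed $A$ and $\alpha>0$ the test (10) with $T_3$ and $\delta_3$ has power tending to one.*

*(b) There is such a signal of positive entropy with the following property. If $n$ is white and $N/\sigma^6\to0$, then every test of asymptotic size at most $\alpha$ on $H_0(0,0)$ has power at most $\alpha+o(1)$.*

The exponent and the moment-matching argument in (b) parallel those of multi-reference alignment [25].

*Proof.* (a) For $j=0$ or $1$, put $Y=U_js$, $\nu=\sigma U_jn$ and $z=Y+\nu$. Given $s$ and the filter, $\nu$ has the law of $\sigma n$, so it is independent of $Y$. Its covariance operator has norm $O(\sigma^2)$, and its correlations are square summable. The proof of Lemma 3 shows that $\langle Y^4\rangle=O_P(1)$. Computing variances conditionally on $Y$ shows that each of

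$$
\sigma^2\langle\nu\rangle,\quad\langle Y\nu\rangle,\quad\langle Y^2\nu\rangle,\quad\langle\nu^2-\sigma^2\rangle,\quad\langle Y(\nu^2-\sigma^2)\rangle,\quad\langle\nu^3\rangle
$$

is $O_P(\sigma^3/\sqrt\ell)=o_P(1)$. Also $\langle Y\rangle=o_P(1)$. It follows that

$$
\langle z^3\rangle=\langle Y^3\rangle+3\sigma^2\langle Y\rangle+o_P(1),\qquad 3\langle z\rangle\langle z^2\rangle=3\sigma^2\langle Y\rangle+o_P(1).
$$

The terms in $\sigma^2$ cancel on centering, so $\langle(z^\circ)^3\rangle=\langle Y^3\rangle+o_P(1)$. By Lemma 3(a), the limit is $\kappa$ for $j=0$ and $\rho^3\kappa$ for $j=1$.

We turn to the margin. By (F1), $s$ and its limit process (13) are weakly mixing. Lemma 3(b) then shows that $\operatorname{pk}(Y)$ and $\operatorname{pk}(Y^2-Es_0^2)$ are $o_P(1)$.

Given $Y$, the Fourier means of $\nu$, $Y\nu$ and $\nu^2-\sigma^2$ at any fixed frequency are Gaussian polynomials of degree at most two. Their $L^2$ norms are $O(\sigma^2(1+\|Y\|)\ell^{-1/2})$. By Gaussian hypercontractivity, so are their $L^8$ norms. By Bernstein's inequality, each supremum over frequency is at most twice the maximum over a grid of $O(\ell)$ points. The three peaks therefore have expectation $O(\sigma^2\ell^{-3/8})$, which tends to zero because $\sigma^2=o(\ell^{1/3})$.

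Since $\operatorname{pk}(f^\circ)\le2\operatorname{pk}(f-c)$ for every constant $c$, both peak terms in $\delta_3(z)$ are $o_P(1)$. The last term is $O_P(\sigma^3/N^2)$. Thus $\delta_3(z)=27A^2\eta+o_P(1)$.

The same peak bounds, applied as in Lemma 3(c), show that clipping at a fixed level is inactive with probability tending to one. Truncation changes the entries of $z$ by $O_P(\sigma N^{-5})$ uniformly on $J$, which affects none of these limits. Hence, in probability,

$$
T_3(r^{(0)})-\delta_3(r^{(0)})-T_3(r^{(1)})-\delta_3(r^{(1)})\to(1-\rho^3)|\kappa|-54A^2\eta_b.
$$

The limit is positive for a large fixed $b$. For this $b$ we get $EP_b\to0$, as in Theorem 2.

(b) Let $s$ be the centered symbol sequence of the skew tent map with break point $1/3$, under Lebesgue measure. Its terms are independent, its entropy is positive and $\kappa\ne0$. Put $v=Es_0^2$ and $\varsigma^2=\sigma^2+v$. White Gaussian noise of variance $\varsigma^2$ belongs to $H_0(0,0)$.

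The generating function of the Hermite polynomials gives

$$
E\,\mathrm{He}_k(x_0/\varsigma)=\varsigma^{-k}\mu_k,\qquad \mu_k=E(s_0+i\sqrt v\,Z)^k,
$$

where $Z$ is an independent standard normal variable. Here $\mu_1=\mu_2=0$, and $|\mu_k|^2\le E(s_0^2+vZ^2)^k\le C^kk!$. By Parseval's identity, the chi-square divergence of the law of $x_0$ from $N(0,\varsigma^2)$ is

$$
\chi^2=\sum_{k\ge3}\frac{|\mu_k|^2}{k!\,\varsigma^{2k}}=O(\sigma^{-6}).
$$

The total variation distance between the laws of the two records is at most $\frac12[(1+\chi^2)^N-1]^{1/2}$, which tends to zero. ∎

## IV. Conclusion

Luo, Nakamura and Small proposed linear combinations of time-shifted copies of a record as surrogates for pseudoperiodic data. We have chosen the combination to be a random all-pass filter, which preserves the law of the Gaussian noise, and we have clipped the spectrum, which bounds the influence of the unknown orbit. The resulting test has a size guarantee at finite record length for all noise spectra. It is consistent against every bounded ergodic chaotic signal at every noise level. With the third-moment statistic, it attains the optimal exponent six for skewed, weakly mixing signals.

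Three limitations remain. First, the margins are worst-case bounds and may leave little power for short records. We report no simulations and make no claim about the record lengths used in [4]. Second, non-Gaussian noise and dynamical noise are covered only to the extent that they fit into the term $\xi$. Third, sustained phase diffusion produces a continuous spectrum and will be rejected. As in [4], reading a rejection as evidence of chaos therefore presupposes a deterministic signal that is either regular or chaotic. When strong dynamical noise is plausible, the PPS algorithm remains the natural second test.

## References

[1] J. Theiler, S. Eubank, A. Longtin, B. Galdrikian and J. D. Farmer, Physica D **58**, 77 (1992).

[2] J. Theiler, Phys. Lett. A **196**, 335 (1995).

[3] M. Small, D. Yu and R. G. Harrison, Phys. Rev. Lett. **87**, 188101 (2001).

[4] X. Luo, T. Nakamura and M. Small, *Surrogate test to distinguish between chaotic and pseudoperiodic time series*, arXiv:nlin/0404054.

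[5] X. Luo, T. Nakamura and M. Small, *Surrogate data method applied to nonlinear time series*, arXiv:nlin/0603004.

[6] G. Lancaster, D. Iatsenko, A. Pidde, V. Ticcinelli and A. Stefanovska, Phys. Rep. **748**, 1 (2018).

[7] E. Tan, D. Walker, M. Small and B. Thorne, *Dynamics, complexity and time series analysis*, arXiv:2601.04515.

[8] D. Toker, F. T. Sommer and M. D'Esposito, Commun. Biol. **3**, 11 (2020).

[9] J. Choi, A. L. Chanu and J.-M. Park, *Learning a quantitative criterion for distinguishing chaos from noise*, arXiv:2608.07109.

[10] K.-S. Chan, Fields Inst. Commun. **11**, 77 (1997).

[11] E. Mammen, S. Nandi, T. Maiwald and J. Timmer, Int. J. Bifurcation Chaos **19**, 403 (2009).

[12] J. Theiler, P. S. Linsay and D. M. Rubin, *Detecting nonlinearity in data with long coherence times*, arXiv:comp-gas/9302003.

[13] X. Luo *et al.*, *Exact nonparametric inference for detection of nonlinear determinism*, arXiv:nlin/0507049.

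[14] J. M. Moore and E. G. Altmann, *Constrained surrogates for arbitrary families of continuous probability distributions*, arXiv:2609.31695.

[15] A. Nieto-Reyes, J. A. Cuesta-Albertos and F. Gamboa, Comput. Stat. Data Anal. **75**, 124 (2014).

[16] T. McElroy, A. Roy and G. Hore, J. Mach. Learn. Res. **24**(111), 1 (2023).

[17] J. Besag and P. Clifford, Biometrika **76**, 633 (1989).

[18] B. N. Bhaskar, G. Tang and B. Recht, IEEE Trans. Signal Process. **61**, 5987 (2013).

[19] P. J. Bickel and P. Bühlmann, Proc. Natl. Acad. Sci. USA **93**, 12128 (1996).

[20] E. del Barrio, J. A. Cuesta-Albertos, C. Matrán and J. M. Rodríguez-Rodríguez, Ann. Stat. **27**, 1230 (1999).

[21] I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, *Ergodic Theory* (Springer, 1982); M. Einsiedler and T. Ward, *Ergodic Theory with a View towards Number Theory* (Springer, 2011).

[22] J. Bourgain, J. Reine Angew. Math. **404**, 140 (1990); I. Assani, *Wiener Wintner Ergodic Theorems* (World Scientific, 2003).

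[23] S. Chatterjee, Probab. Theory Relat. Fields **143**, 1 (2009).

[24] S. Luzzatto, I. Melbourne and F. Paccaut, Commun. Math. Phys. **260**, 393 (2005).

[25] A. Perry, J. Weed, A. S. Bandeira, P. Rigollet and A. Singer, SIAM J. Math. Data Sci. **1**, 497 (2019).
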